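\documentclass{article}
\usepackage{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Insert}{\textsf{Insert}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\Cost}{\mathsf{Cost}}

\title{A Doubling Argument for Quadratic Probing\\
and Other Fixed-Offset Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Guo, Pettie, and Wan showed, by counting witness trees, that the cost of an
insertion into any fixed-offset hash table has a geometric tail at load factors
up to $35.74\%$. They later reached every load factor below $1$ by deriving a
recurrence and solving it backward from a nearly full table.

\medskip

This paper gives a simpler proof. The \emph{exponential moment} of the number
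of occupied slots in a set after $m$ insertions is controlled by its
\emph{mean} after $2m$ insertions, and that mean is known by symmetry. The
comparison is an induction of a few lines. It shows that an insertion at load
factor $\alpha<1/2$ makes more than $k$ probes with probability at most
$e^{-(1-2\alpha)k}$.

\medskip

If only a random fraction of the insertions is doubled, the same induction
covers every load factor $1-\epsilon$. It recovers the known bound
$1+2\epsilon^{-2}$ on the expected cost, and gives a Chernoff bound for the
occupancy of any set of slots.
\end{abstract}

\section{Introduction}

A \emph{fixed-offset hash table} consists of an array of $n$ slots, a uniformly
random hash function $h$, and a list of offsets $r_0,\ldots,r_{n-1}$ shared by
all keys. A new key $x$ is stored in the first empty slot among
\[
h(x)+r_0,\ h(x)+r_1,\ h(x)+r_2,\ \ldots \pmod n.
\]
The offsets are normally a permutation of the residues modulo $n$. Two choices
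are classical.
\begin{description}
\item[Linear Probing.] Take $r_i=i$. Knuth~\cite{Knuth63} showed that an
insertion at load factor $1-\epsilon$ makes about
$\frac12(1+\epsilon^{-2})$ probes on average.

\item[Quadratic Probing.] Take $r_i=i^2$, following Maurer~\cite{Maurer68}.
These offsets eventually repeat modulo $n$, but the first
$\lceil\sqrt n\,\rceil$ of them do not.
\end{description}

Under linear probing, a long insertion can be blamed on an interval to which
too many keys were hashed. General offsets supply no such interval, and the
first constant bound came only in 2024, when Kuszmaul and
Xi~\cite{KuszmaulX24} handled load factors up to $8.9\%$. The main theorem of
Guo, Pettie, and Wan~\cite[Theorem~1.1]{GuoPW26a} says that, for every
permutation of offsets, the insertion cost is dominated by a geometric random
variable with mean $O(1)$ at every load factor
$\alpha<\alpha^*\approx0.357403$, where $\alpha^*$ is the root of
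$4\alpha e^{-\alpha}=1$ in $[0,1]$. Their proof counts labeled witness trees.
A computer enumeration extends it to $37.61\%$ for quadratic probing.

\medskip

In a later note~\cite{GuoPW26b}, the same authors bounded the expected cost by
$1+2\epsilon^{-2}$ at every load factor $1-\epsilon$. Their argument also gives
a geometric tail, and it is the simplest earlier proof of the theorem that we
know.

\subsection{Our results}

We prove the theorem of~\cite{GuoPW26a} in the following stronger form.

\begin{theorem}\label{thm:main}
Let the offsets be any permutation, and let the table hold $m=\alpha n$ keys,
where $\alpha<1/2$. For every integer $k\geq0$, the next insertion makes more
than $k$ probes with probability at most $e^{-(1-2\alpha)k}$. Its cost is
therefore dominated by a geometric random variable with mean at most
$1+1/(1-2\alpha)$.
\end{theorem}

The idea is as follows. We need the number of occupied slots among the first
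$k$ probed to be concentrated. Each key affects this number by at most $1$, but
there are $m$ keys, so the method of bounded differences only controls
deviations of order $\sqrt m$. However, inserting two keys occupies every slot
that would be occupied by inserting either one. It follows that \emph{the
variance due to one key is at most the expected gain from inserting a second
key right after it}. All $m$ variances can thus be paid for with $m$ extra
keys, and these raise the mean only from $\alpha k$ to $2\alpha k$.

\medskip

Using fewer extra keys removes the restriction $\alpha<1/2$
(Theorem~\ref{thm:all}). For quadratic probing we obtain the following, which
contains Corollary~1.2 and Theorem~4.1 of~\cite{GuoPW26a}.

\begin{corollary}\label{cor:quad}
Fix $\epsilon\in(0,1)$, let $n$ be sufficiently large, and let
$m\leq(1-\epsilon)n$. Under quadratic probing, with probability
$1-\exp(-\Omega(\sqrt n))$, each of the first $m+1$ insertions finds an empty
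slot within $\lceil\sqrt n\,\rceil$ probes. Conditioned on this event, each has
expected cost $O(\epsilon^{-2})$.
\end{corollary}

\subsection{Related Results}

The closest work is~\cite{GuoPW26b}. It already has the tail bound
$e^{-\epsilon^2k/2}$ of Theorem~\ref{thm:all}, so our contribution is the proof
and not the range of load factors. The two elementary facts in
Lemma~\ref{lem:occ} also appear there, as does the device of averaging over the
keys not yet inserted. From that point,~\cite{GuoPW26b} writes the occupancy of
a $k$-set $S$ as a sum of martingale increments and totals each increment over
the hash sequences that fill $S$. It splits those sequences according to
whether $S$ stays full when a given key is deleted, cancels one class, and
counts the other. The outcome is a recurrence
$p(t-1)\leq(1-k/t+k/n)\,p(t)$ for the probability that $t$ keys fill $S$. This
is iterated from $t=n-1$ down to $m$, and the resulting product is estimated.
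Here all of these steps are replaced by one induction
(Lemma~\ref{lem:doubling}) and Markov's inequality. We never examine the
sequences that fill $S$, and there is no recurrence to solve.

\medskip

Zamir~\cite{Zamir26} had earlier bounded the expected cost by
$O(\epsilon^{-2}\log n)$ for all fixed offsets. For quadratic probing with $n$
prime and $\epsilon>1/\sqrt{\log n}$, Hu, Kuszmaul, Liang, Walzer, Yu, and
Zhou~\cite{HuKLWYZ26} obtained the sharper bound $\epsilon^{-1-o(1)}$. They too
use the monotonicity of the occupied set, which they combine with
Poissonization, Harris's inequality, and arithmetic properties of the squares.

\medskip

Our method has several precedents. Lueker and Molodowitch~\cite{LuekerM93}
analyzed double hashing by mixing extra keys into the insertion sequence. Alon
et al.~\cite{AlonGPRWWZ25} proved that a monotone $1$-Lipschitz function of
independent bits has a dimension-free upper tail, when measured from its mean
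at a slightly higher density. Lemmas~\ref{lem:doubling} and~\ref{lem:partial}
are analogues of that inequality for sequences of fixed length. Bounding an
exponential moment by induction on the coordinates is in the style of
Talagrand~\cite{Talagrand95}, and bounding one step by its variance is
standard; see Freedman~\cite{Freedman75}. None of these results is assumed
below.

\subsection{Organization}

Section~\ref{sect:prelim} fixes notation. Section~\ref{sect:doubling} contains
the whole proof of Theorem~\ref{thm:main}. Section~\ref{sect:all} extends it to
all load factors and proves Corollary~\ref{cor:quad}, and
Section~\ref{sect:conclusion} discusses the scope of the argument.

\section{Preliminaries}\label{sect:prelim}

Slots are indexed by $[n]=\{0,\ldots,n-1\}$, with arithmetic modulo $n$. As
in~\cite{GuoPW26a}, we insert $m=\alpha n$ keys into an empty table and study
the number of probes, $\Cost$, made by the next \Insert. We adopt the
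convention that a key whose $n$ probes all hit occupied slots is dropped,
leaving the table unchanged. If the offsets are a permutation, this happens
only in a full table. The convention lets us speak of any number of keys and of
offsets that repeat.

The set of occupied slots depends only on the list of hash values in order of
insertion. We regard this list as a \emph{word} over the alphabet $[n]$, and
write $uv$ for concatenation, $\emptyset$ for the empty word, and $W_\ell$ for a
word of $\ell$ independent uniform letters. For $S\subseteq[n]$, let
$\Occ_S(w)$ be the number of slots of $S$ that are occupied after inserting $w$.

Call a real function $f$ on words \emph{gradual} if
\[
f(uv)\ \leq\ f(uav)\ \leq\ f(uv)+1
\qquad\text{for all words $u,v$ and all letters $a$.}
\]
If $f$ is gradual then so is $v\mapsto f(av)$ for a fixed letter $a$, and so is
$u\mapsto\E f(uW)$ for a random word $W$ of bounded length.

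\section{The Doubling Argument}\label{sect:doubling}

\subsection{Structural Properties of the Occupied Set}

\begin{lemma}\label{lem:occ}
For any offsets and any $S\subseteq[n]$,
\begin{enumerate}
\item $\Occ_S$ is gradual, and
\item $\E\,\Occ_S(W_\ell)\leq\ell|S|/n$ for every $\ell\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Insert $u$ into one table and $ua$ into a second. The occupied set of the
second is that of the first plus at most one extra slot. We check that this
remains true when the same key is inserted into both. That is clear if there is
no extra slot, so let $s$ be the extra slot. If the key does not probe $s$ in
the first table, it behaves identically in both. If it does, it takes $s$, and
the only extra slot is now the one, if any, that it takes in the second table.
Apply this to each letter of $v$ in turn.

(2) Adding a constant to every letter rotates the occupied set and preserves
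the distribution of $W_\ell$. Hence all $n$ slots are occupied with the same
probability, and these probabilities sum to at most $\ell$.
\end{proof}

\subsection{Bounding the Exponential Moment}

\begin{lemma}\label{lem:doubling}
For every gradual $f$ and every $m\geq0$,
\[
\E\,e^{f(W_m)}\ \leq\ e^{\E f(W_{2m})}.
\]
\end{lemma}

\begin{proof}
We use induction on $m$, for all gradual $f$ at once. For $m=0$ the two sides
are equal. For $m\geq1$, consider the gradual function
$g(u)=\E f(uW_{2m-2})$. Let $a,b$ be independent uniform letters, and let $\mu$
and $\sigma^2$ be the mean and variance of $g(a)$. All values of $g(a)$ lie in
$[g(\emptyset),g(\emptyset)+1]$, so $|g(a)-\mu|\leq1$ and $|g(a)-g(b)|\leq1$.

Apply the inductive hypothesis to $v\mapsto f(av)$ for each value of $a$, and
then use $e^x\leq1+x+x^2$, valid for $|x|\leq1$, with $x=g(a)-\mu$. This gives
\[
\E\,e^{f(W_m)}\ \leq\ \E\,e^{g(a)}\ \leq\ e^\mu(1+\sigma^2)\ \leq\
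e^{\mu+\sigma^2}.
\]
Since $(g(a)-g(b))^2\leq|g(a)-g(b)|$ and $g$ is gradual,
\begin{equation}\label{eqn:variance}
\mu+\sigma^2
=\E\left[\frac{g(a)+g(b)}{2}+\frac{(g(a)-g(b))^2}{2}\right]
\leq\E\max\{g(a),g(b)\}
\leq\E\,g(ab).
\end{equation}
Finally, $\E\,g(ab)=\E f(W_{2m})$ by the definition of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cost never exceeds $n$, so let $k<n$. Condition on the hash value of the
new key, which is independent of the table, and let $S$ be the set of the first
$k$ slots in its probe sequence. Then $\Cost>k$ exactly when all of $S$ is
occupied. By Markov's inequality and Lemmas~\ref{lem:occ}
and~\ref{lem:doubling},
\[
\Pr(\Occ_S(W_m)=k)
\ \leq\ e^{-k}\,\E\,e^{\Occ_S(W_m)}
\ \leq\ e^{-k+2mk/n}
\ =\ e^{-(1-2\alpha)k}.
\]
For $c>0$, the sequence $e^{-ck}$ is the tail $\Pr(G>k)$ of a geometric random
variable $G$ on $\{1,2,\ldots\}$, whose mean is $1+1/(e^c-1)\leq1+1/c$. Take
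$c=1-2\alpha$.
\end{proof}

\section{Improved Load Factor by Partial Doubling}\label{sect:all}

Doubling every insertion fills the table once $\alpha$ reaches $1/2$. If we
bound the moment $\E\,e^{\lambda f}$ for a small $\lambda$ instead, the
variance carries less weight, and it suffices to double about a $\lambda/2$
fraction of the insertions.

\begin{theorem}\label{thm:all}
Let $m=\alpha n$, where $\alpha=1-\epsilon<1$. For any offsets, any set $S$ of
$k$ slots, and any $\lambda\in(0,1]$,
\begin{equation}\label{eqn:chernoff}
\E\,e^{\lambda\Occ_S(W_m)}\ \leq\ e^{(e^\lambda-1)\alpha k}.
\end{equation}
In particular, $S$ is fully occupied with probability at most
$e^{-\epsilon^2k/2}$. If the offsets are a permutation, then $\Cost$ is
dominated by a geometric random variable with mean at most $1+2\epsilon^{-2}$.
\end{theorem}

Inequality (\ref{eqn:chernoff}) is the estimate behind the usual Chernoff bound
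for $k$ slots that are occupied independently with probability $\alpha$. To
prove it, fix $\lambda\in(0,1]$ and put
\[
\theta=\frac{e^\lambda-1-\lambda}{\lambda}
=\sum_{j\geq2}\frac{\lambda^{j-1}}{j!}\ \in\ (0,1).
\]
Let $V_m$ be a concatenation of $m$ independent blocks, each of which is a copy
of $W_2$ with probability $\theta$ and a copy of $W_1$ otherwise.

\begin{lemma}\label{lem:partial}
For every gradual $f$ and every $m\geq0$, we have
$\E\,e^{\lambda f(W_m)}\leq e^{\lambda\E f(V_m)}$.
\end{lemma}

\begin{proof}
Again we use induction, and $m=0$ is trivial. Let $g(u)=\E f(uV_{m-1})$, and
define $a,b,\mu,\sigma^2$ as in Lemma~\ref{lem:doubling}. Comparing power
series shows that $e^{\lambda x}\leq1+\lambda x+\lambda\theta x^2$ for
$|x|\leq1$. Together with the inductive hypothesis for $v\mapsto f(av)$, this
gives
\[
\E\,e^{\lambda f(W_m)}\ \leq\ \E\,e^{\lambda g(a)}
\ \leq\ e^{\lambda\mu}(1+\lambda\theta\sigma^2)
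\ \leq\ e^{\lambda(\mu+\theta\sigma^2)}.
\]
Inequality (\ref{eqn:variance}) used only that $g$ is gradual, so
\[
\mu+\theta\sigma^2=(1-\theta)\mu+\theta(\mu+\sigma^2)
\leq(1-\theta)\,\E\,g(a)+\theta\,\E\,g(ab)=\E f(V_m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The word $V_m$ is uniform given its length, and its expected length is
$(1+\theta)m$. By Lemma~\ref{lem:occ}(2),
\[
\lambda\,\E\,\Occ_S(V_m)\leq\lambda(1+\theta)\alpha k=(e^\lambda-1)\alpha k,
\]
so (\ref{eqn:chernoff}) follows from Lemma~\ref{lem:partial}. Markov's
inequality with $\lambda=\epsilon$ now gives
\[
\Pr(\Occ_S(W_m)=k)
\leq e^{-\epsilon k+(e^\epsilon-1)(1-\epsilon)k}
=e^{-(1-(1-\epsilon)e^\epsilon)k}
\leq e^{-\epsilon^2k/2},
\]
because
$1-(1-\epsilon)e^\epsilon=\int_0^\epsilon xe^x\,\mathrm{d}x\geq\epsilon^2/2$.
The claim about $\Cost$ follows as in the proof of Theorem~\ref{thm:main}, with
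$S$ the first $k$ slots of the new key's probe sequence and $c=\epsilon^2/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quad}]
Let $K=\lceil\sqrt n\,\rceil$. The squares $0^2,\ldots,(K-1)^2$ are less than
$n$, so the first $K$ slots of any probe sequence are distinct. Each of the
$m+1\leq n$ insertions takes place at load factor at most $1-\epsilon$. By
Theorem~\ref{thm:all}, for $k\leq K$, its first $k$ probes all fail with
probability at most $e^{-\epsilon^2k/2}$. Hence the event $\mathcal{E}$ that
every insertion succeeds within $K$ probes has probability at least
$1-ne^{-\epsilon^2\sqrt n/2}$. Given $\mathcal{E}$, the expected cost of any one
insertion is at most
\[
\frac{1}{\Pr(\mathcal{E})}\sum_{k=0}^{K-1}e^{-\epsilon^2k/2}
\ \leq\ \frac{1+2\epsilon^{-2}}{\Pr(\mathcal{E})}
\ =\ O(\epsilon^{-2}).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sect:conclusion}

The analysis uses two facts about the hash table: an additional key enlarges
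the occupied set by at most one slot, and all slots are equally likely to be
occupied. Linear probing has both properties, so they cannot by themselves give
an expected cost of $o(\epsilon^{-2})$. A proof of the conjectured
$O(\epsilon^{-1})$ bound for quadratic probing will have to use something
particular to the squares, as~\cite{HuKLWYZ26} does.

\end{document}
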